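\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Hypothesis}[Lemma]{Hypothesis}
\newenvironment{Proof}{\begin{trivlist}\item[]{\bf Proof. }}{\hspace*{\fill}$\blacksquare$\end{trivlist}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\up}{u_\mathrm{p}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{center}
{\Large\bf Impurities in Striped Phases via Floquet Coordinates}\\[0.15in]
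{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
\noindent
We give a short proof of the theorem of Jaramillo, Scheel, and Wu on the jumps in wavenumber and phase that a localized impurity induces in one-dimensional stripes. In coordinates built from the Floquet solutions of the stripes, the stationary equation becomes a fixed point problem with explicit kernels. One contraction argument yields the solutions, and the jumps are moments of the fixed point. The proof requires less decay and less regularity of the impurity than the original one, and it gives the sharp rate of convergence in the far field.
\end{abstract}

{\small {\bf Running head:} Impurities via Floquet coordinates}

\section{Introduction}

A weak, localized impurity can change a periodic pattern arbitrarily far away. We study this effect in the Swift--Hohenberg equation
\begin{equation}\label{e:sh}
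u_t=-(\partial_x^2+1)^2u+\mu u-u^3+\varepsilon g(x,u),\qquad x\in\R,
\end{equation}
where $g$ decays algebraically in $x$. At $\varepsilon=0$, stripes $\up(kx-\varphi;k)$ form a family with two parameters, the wavenumber $k$ and the phase $\varphi$. Jaramillo, Scheel, and Wu \cite{JSW} showed that for small $\varepsilon$ there are stationary solutions that connect one member of this family at $x=-\infty$ to another at $x=+\infty$. They also computed the jumps in $k$ and $\varphi$ to leading order. Our purpose is to prove their theorem by elementary means.

The obstacle is that the linearization at a stripe has essential spectrum at the origin. Its inverse, like that of $\partial_x^2$, loses two powers of decay. In \cite{JSW}, this is overcome by a Fredholm theory in weighted spaces, which rests on a factorization of operator-valued symbols, on multiplier estimates, and on Bloch waves. A further gluing argument is needed because a change of wavenumber is not a small perturbation in those spaces. We are not aware of another complete proof. Weighted Fredholm methods also apply to inhomogeneities in higher dimensions \cite{JS,SW}.

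We treat the stationary equation as an ordinary differential equation in $x$. This route is suggested, but not carried out, in \cite[\S5]{JSW}, where it is proposed to average the flow on the normally hyperbolic manifold of stripes. Morrissey and Scheel \cite[\S2.2]{MS} use that manifold to describe boundary layers, and Scheel and Weinburd \cite{SWe} use spatial dynamics for a jump in $\mu$. The tools we borrow are classical: moving frames along periodic orbits and Lyapunov--Perron integral equations \cite{Hale}, and the device of giving up some weight to gain differentiability \cite{VvG}.

The simplification comes from the choice of coordinates. We use the phase $\theta$, the wavenumber $k$, and the amplitudes $z_\pm$ of the two hyperbolic Floquet solutions \emph{at wavenumber $k$}. The equation then reads
\[
\theta'=k,\qquad k'=0,\qquad z_\pm'=\pm\nu(k)z_\pm,
\]
up to terms that are quadratic in $z$ or contain the factor $\varepsilon g$. A change of wavenumber causes an error in $\theta$ that grows linearly in $x$. However, the right-hand side depends on $\theta$ only through those additional terms, and they have decay to spare. A single contraction on the whole line therefore suffices. We need no Fredholm theory in weighted spaces, no invariant manifold theorem, and no averaging or matching, and we use no result of \cite{JSW}.

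\paragraph{Notation.} Set $\jx=(1+x^2)^{1/2}$. The Banach space $X_\gamma$ consists of the continuous, scalar or vector-valued functions on $\R$ with $\|q\|_\gamma=\sup_x\jx^\gamma|q(x)|<\infty$. We write $w\in H^4_\gamma$ if $\jx^\gamma\partial_x^jw\in L^2(\R)$ for $0\leq j\leq4$. We fix a smooth partition of unity $\chi_\pm$ with $\operatorname{supp}\chi_+\subset(-1,\infty)$ and $\chi_-(x)=\chi_+(-x)$. For a function $v(x)$, boldface denotes the vector $\mathbf v=(v,v',v'',v''')$, and $e_4=(0,0,0,1)$. Constants $C$ may change from line to line but do not depend on $x$ or on the parameters $\varepsilon,k_0,\varphi_0,r$ below.

\paragraph{Outline.} Section \ref{s:2} states the theorem and compares it with the formulation in \cite{JSW}. Section \ref{s:3} constructs the coordinates, and Section \ref{s:4} solves the resulting equations. Section \ref{s:5} discusses the decay rate and the scope of the method.

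\section{Main Result}\label{s:2}

Our first assumption is weaker than its counterpart in \cite{JSW}, which asks for $\gamma_*>6$ and bounds on three derivatives in $(x,u)$. The other two are the same as there.

\begin{Hypothesis}[Localization of impurity]\label{h:0}
The functions $g$ and $\partial_ug$ are continuous. For some $\gamma_*>3$, the quantity $\jx^{\gamma_*}(|g|+|\partial_ug|)$ is bounded for $x\in\R$ and $u$ in bounded sets.
\end{Hypothesis}

\begin{Hypothesis}[Existence of stripes]\label{h:1}
For some fixed $\mu>0$ and $k=k_*>0$, the equation
\begin{equation}\label{e:per}
-(k^2\partial_\xi^2+1)^2u+\mu u-u^3=0
\end{equation}
has an even, $2\pi$-periodic solution $\up(\xi;k_*)$.
\end{Hypothesis}

The associated Bloch operators act on $2\pi/k_*$-periodic functions, from $H^4_{\rm per}$ to $L^2_{\rm per}$, by
\[
L_{\rm B}(\sigma)=-\big(1+(\partial_x+\rmi\sigma)^2\big)^2+\mu-3\up(k_*x;k_*)^2 .
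\]

\begin{Hypothesis}[Spectrum of stripes]\label{h:2}
For $\sigma\in(0,k_*)$, the operator $L_{\rm B}(\sigma)$ is invertible. Zero is an algebraically simple eigenvalue of $L_{\rm B}(0)$, with eigenfunction $\partial_\xi\up(k_*x;k_*)$. Its continuation in $\sigma$ satisfies $\lambda(\sigma)=\lambda_2\sigma^2+\rmO(\sigma^3)$ with $\lambda_2\neq0$.
\end{Hypothesis}

Both hypotheses on stripes hold for Eckhaus-stable patterns at small $\mu$ \cite{Mielke}. We recall the standard continuation argument, which also appears in \cite{JSW,MS}.

\begin{Lemma}[Family of stripes]\label{l:family}
The stripe continues to even, $2\pi$-periodic solutions $\up(\xi;k)$ of \eqref{e:per}, which are smooth in $(\xi,k)$ for $k$ near $k_*$.
\end{Lemma}
\begin{Proof}
Up to rescaling, the linearization of \eqref{e:per} is $L_{\rm B}(0)$, whose kernel is spanned by an odd function. On even functions it is therefore injective with index zero, hence invertible. The implicit function theorem gives a smooth branch in $H^4_{\rm per}\subset C^3$. The initial data at $\xi=0$ are then smooth in $k$, and so the solutions of the ordinary differential equation \eqref{e:per} are smooth in $(\xi,k)$.
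\end{Proof}

\begin{Theorem}\label{t:1}
Under Hypotheses \ref{h:0}--\ref{h:2}, there are $\varepsilon_0>0$ and $C^1$-functions $k_1,\varphi_1$ of $(\varepsilon,k_0,\varphi_0)\in(-\varepsilon_0,\varepsilon_0)^2\times\R$ such that, with $\bar k=k_*+k_0$, equation \eqref{e:sh} has a stationary solution
\begin{equation}\label{e:form}
u(x)=\sum_\pm\chi_\pm(x)\,\up\big((\bar k\pm k_1)x-\varphi_0\mp\varphi_1;\bar k\pm k_1\big)+w(x),
\end{equation}
where
\begin{equation}\label{e:w}
|\partial_x^jw(x)|\leq C|\varepsilon|\jx^{2-\gamma_*},\qquad 0\leq j\leq4.
\end{equation}
In particular, $w\in H^4_\gamma$ for every $\gamma<\gamma_*-\frac52$. Uniformly in $k_0$ and $\varphi_0$,
\begin{equation}\label{e:exp}
k_1=M_k(\varphi_0,k_0)\,\varepsilon+\rmO(\varepsilon^2),\qquad
\varphi_1=M_\varphi(\varphi_0,k_0)\,\varepsilon+\rmO(\varepsilon^2),
\end{equation}
with
\begin{equation}\label{e:M}
M_k=-\frac1{2d(\bar k)}\int_\R g(x,\up)\,\partial_\xi\up\,\rmd x,\qquad
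M_\varphi=-\frac1{2d(\bar k)}\int_\R g(x,\up)\,\big[x\,\partial_\xi\up+\partial_k\up\big]\,\rmd x .
\end{equation}
Here $\up$ and its derivatives are evaluated at $(\bar kx-\varphi_0;\bar k)$, and $d$ is the smooth, nonvanishing function defined in \eqref{e:d}. For $k_0=0$, the prefactor is
\begin{equation}\label{e:pre}
-\frac1{2d(k_*)}=\frac{\pi}{\lambda_2k_*\int_0^{2\pi/k_*}\big(\partial_\xi\up(k_*x;k_*)\big)^2\,\rmd x}.
\end{equation}
\end{Theorem}

This is \cite[Theorem 1]{JSW}, extended to weaker assumptions on $g$ and with the coefficients given for all small $k_0$. Two points in the statement printed there need adjustment.

\begin{Remark}[The weight]\label{r:weight}
In \cite{JSW}, the correction is said to lie in $H^4_{\gamma_*}$, while the proof works in $H^4_{\gamma_*-3-\delta}$. The latter space is covered by Theorem \ref{t:1}. The former cannot be attained if $\gamma_*$ is the decay rate of $g$. Indeed, let $g$ be a small positive multiple of $\jx^{-\gamma_*}$ and let $\varepsilon\neq0$. On $x>1$, subtracting the equation of the limiting stripe expresses $\varepsilon g$ as a combination of $w,w'',w''''$ with bounded coefficients. So $w\in H^4_{\gamma_*}$ would imply $\jx^{\gamma_*}g\in L^2(1,\infty)$, which is false. We show in Section \ref{s:5} that the threshold $\gamma_*-\frac52$ is sharp.
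\end{Remark}

\begin{Remark}[The reference point for the phase]
In \eqref{e:form}, the phase jump is measured at $x=0$. For $k_0=0$, one can also write the far-field phases as
\[
(k_*\pm k_1)(x-\varphi_0/k_*)\mp\tilde\varphi_1,\qquad \tilde\varphi_1=\varphi_1-k_1\varphi_0/k_*.
\]
The leading coefficient of $\tilde\varphi_1$ is $M_\varphi-M_k\varphi_0/k_*$, which is $M_\varphi$ with the factor $x$ in the bracket replaced by $x-\varphi_0/k_*$. This is the formula printed in \cite{JSW}. It belongs to the shifted coordinate of \cite[Remark 4.1]{JSW}, and Theorem \ref{t:1} gives the expansion in both conventions.
\end{Remark}

We also recover the phases for which the two far-field wavenumbers agree.

\begin{Corollary}
Suppose that $M_k(\cdot,0)$ changes sign at an isolated zero $\varphi_*$, for instance a simple one. Then for all small $(\varepsilon,k_0)$ there is a phase $\varphi_0$ with $k_1=0$, and $\varphi_0\to\varphi_*$ as $(\varepsilon,k_0)\to0$.
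\end{Corollary}
\begin{Proof}
For $\varepsilon=0$ we have $k_1=0$ and take $\varphi_0=\varphi_*$. For $\varepsilon\neq0$, \eqref{e:exp} and dominated convergence give $k_1/\varepsilon\to M_k(\varphi_0,0)$ as $(\varepsilon,k_0)\to0$. Apply the intermediate value theorem on small intervals around $\varphi_*$, and choose a zero closest to $\varphi_*$.
\end{Proof}

\section{Floquet coordinates near the family of stripes}\label{s:3}

With $U=\mathbf u$, the stationary equation is
\begin{equation}\label{e:ode}
U'=f(U)+\varepsilon g(x,U_1)e_4,\qquad f(U)=\big(U_2,\,U_3,\,U_4,\,-2U_3+(\mu-1)U_1-U_1^3\big).
\end{equation}
Stripes correspond to the solutions $P(kx-\varphi,k)$ at $\varepsilon=0$, where
\[
P(\theta,k)=\big(\up,\,k\partial_\xi\up,\,k^2\partial_\xi^2\up,\,k^3\partial_\xi^3\up\big)(\theta;k),\qquad k\,\partial_\theta P=f(P).
\]
We determine the four Floquet solutions of the linearization and then use them as a frame.

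\subsection{Neutral modes and effective diffusivity}

Let $\cL_k=-(1+\partial_x^2)^2+\mu-3\up(kx;k)^2$. The equation $\cL_kv=0$ is equivalent to $\mathbf v'=Df(P(kx,k))\mathbf v$. Its Wronskian is the skew-symmetric bilinear form
\[
\omega(V,W)=V_4W_1-V_3W_2+V_2W_3-V_1W_4+2(V_2W_1-V_1W_2).
\]
This form is nondegenerate, since its matrix is anti-triangular with entries $\pm1$ on the antidiagonal. Direct computation gives
\begin{equation}\label{e:green}
\frac{\rmd}{\rmd x}\,\omega(\mathbf v,\mathbf w)=v\,\cL_kw-w\,\cL_kv,\qquad\qquad \omega(V,e_4)=-V_1 .
\end{equation}
Differentiating the family of stripes in its two parameters produces two solutions of $\cL_kv=0$,
\[
a=\partial_\xi\up(kx;k),\qquad b=x\,a+\partial_k\up(kx;k),\qquad\text{with}\quad \mathbf a=\partial_\theta P,\quad\mathbf b=x\,\partial_\theta P+\partial_kP .
\]
By \eqref{e:green}, their Wronskian
\begin{equation}\label{e:d}
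d(k):=\omega(\mathbf a,\mathbf b)=\omega(\partial_\theta P,\partial_kP)
\end{equation}
does not depend on $x$ or $\theta$. The next identity is equivalent to the one found in \cite[\S4.1]{JSW} by evaluating its two sides separately.

\begin{Lemma}\label{l:d}
For $k=k_*$ and $T=2\pi/k_*$, we have $d(k_*)=-\frac{\lambda_2}{T}\int_0^Ta^2\,\rmd x\neq0$. In particular, \eqref{e:pre} holds.
\end{Lemma}
\begin{Proof}
Since the eigenvalue is algebraically simple, the implicit function theorem provides eigenfunctions $e(\sigma)\in H^4_{\rm per}$ of $L_{\rm B}(\sigma)$, smooth in $\sigma$, with $e(0)=a$. The Bloch wave $v_\sigma=\rme^{\rmi\sigma x}e(\sigma)$ satisfies $\cL_{k_*}v_\sigma=\lambda(\sigma)v_\sigma$. As $\lambda(\sigma)=\rmO(\sigma^2)$, the function $\dot v=\partial_\sigma v_\sigma|_{\sigma=0}=\rmi xa+\partial_\sigma e(0)$ solves $\cL_{k_*}\dot v=0$. Thus $\dot v-\rmi b$ is a $T$-periodic solution, hence a multiple of $a$, and $\omega(\mathbf a,\dot{\mathbf v})=\rmi\,d(k_*)$. Integrating \eqref{e:green} over one period, we obtain
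\[
\lambda(\sigma)\int_0^Ta\,v_\sigma\,\rmd x=(\rme^{\rmi\sigma T}-1)\,\omega(\mathbf a,\mathbf v_\sigma)\big|_{x=0}=-T\,d(k_*)\,\sigma^2+\rmO(\sigma^3).
\]
Now compare the coefficients of $\sigma^2$.
\end{Proof}

\subsection{Hyperbolic modes}

\begin{Lemma}\label{l:floquet}
For $k$ near $k_*$, there are smooth functions $\nu(k)>0$ and $V_\pm(\theta,k)\in\R^4$, $4\pi$-periodic in $\theta$, such that
\begin{equation}\label{e:V}
k\,\partial_\theta V_\pm\pm\nu V_\pm=Df(P)V_\pm,\qquad \omega(\partial_\theta P,V_\pm)=\omega(\partial_kP,V_\pm)=0,
\end{equation}
and such that $\partial_\theta P,\partial_kP,V_+,V_-$ form a basis of $\R^4$ at every $(\theta,k)$.
\end{Lemma}
\begin{Proof}
Consider the period map of $\mathbf v'=Df(P(kx,k))\mathbf v$ over $T=2\pi/k$. It preserves $\omega$ by \eqref{e:green}. It also preserves the plane $E$ spanned by $\mathbf a(0)$ and $\mathbf b(0)$, because $a$ is periodic and $b(x+T)=b(x)+Ta(x)$. Since $d(k)\neq0$ for $k$ near $k_*$, the $\omega$-orthogonal plane $E^\omega$ is a complement to $E$, smooth in $k$, on which $\omega$ is nondegenerate. The period map leaves $E^\omega$ invariant and has determinant one there.

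Let $k=k_*$, and suppose that this restriction has an eigenvalue $\rme^{\rmi\sigma T}$ with $\sigma\in[0,k_*)$. An eigenvector yields a solution $v$ with $\rme^{-\rmi\sigma x}v\in\ker L_{\rm B}(\sigma)$. By Hypothesis \ref{h:2}, $\sigma=0$ and $v$ is a multiple of $a$, which contradicts $E\cap E^\omega=\{0\}$. Hence the eigenvalues on $E^\omega$ are real and distinct, $\rho$ and $1/\rho$ with $|\rho|>1$. They continue smoothly to nearby $k$, together with their eigenvectors.

Put $\nu=T^{-1}\log|\rho|$, and write the solutions that start at these eigenvectors as $\rme^{\pm\nu x}V_\pm(kx,k)$. Then $V_\pm(\theta+2\pi,k)=\sgn(\rho)V_\pm(\theta,k)$, and the first equation in \eqref{e:V} holds. For all $x$, these two solutions are $\omega$-orthogonal to $\mathbf a,\mathbf b$ and complete them to a fundamental system. This gives the remaining claims.
\end{Proof}

\subsection{The normal form}

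For $Y=(\theta,k,z)$ with $z=(z_+,z_-)$, define
\[
\Phi(Y)=P(\theta,k)+z_+V_+(\theta,k)+z_-V_-(\theta,k).
\]
We write the first component of $\Phi$ as $\up(\theta;k)+\zeta(Y)$, so that $\zeta$ is linear in $z$. By Lemma \ref{l:floquet} and periodicity, there is $\delta>0$ such that $D\Phi$ is invertible on the convex set
\[
\Omega=\{\theta\in\R,\ |k-k_*|\leq\delta,\ |z|\leq\delta\}.
\]
Set $c=(c_\theta,c_k,c_+,c_-)=D\Phi^{-1}e_4$. The functions $\Phi$, $\zeta$, $c$ and their derivatives are bounded on $\Omega$.

\begin{Proposition}\label{p:nf}
Suppose that $Y:\R\to\Omega$ solves
\begin{equation}\label{e:nf}
\theta'=k+h\,c_\theta,\qquad k'=h\,c_k,\qquad z_\pm'=\pm\nu(k)z_\pm+h\,c_\pm,
\end{equation}
where
\[
h(x,Y,\varepsilon)=\varepsilon g(x,\up+\zeta)-3\up\zeta^2-\zeta^3 .
\]
Then $U=\Phi(Y)$ solves \eqref{e:ode}. Moreover,
\begin{equation}\label{e:c}
c_\theta=\partial_k\up/d(k),\qquad c_k=-\partial_\xi\up/d(k)\qquad\text{at }z=0 .
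\end{equation}
\end{Proposition}
\begin{Proof}
The chain rule and \eqref{e:V} give
\[
U'=k\,\partial_\theta P+\sum_\pm z_\pm(k\,\partial_\theta V_\pm\pm\nu V_\pm)+he_4=f(P)+Df(P)(U-P)+he_4 .
\]
The only nonlinear term in $f$ is $-U_1^3e_4$, so $f(P)+Df(P)(U-P)=f(U)+(3\up\zeta^2+\zeta^3)e_4$. This proves \eqref{e:ode}. At $z=0$ we have $e_4=c_\theta\partial_\theta P+c_k\partial_kP+c_+V_++c_-V_-$. Apply $\omega(\partial_kP,\cdot)$ and $\omega(\partial_\theta P,\cdot)$ and use \eqref{e:green}--\eqref{e:V}. The result is $-\partial_k\up=-c_\theta d$ and $-\partial_\xi\up=c_kd$.
\end{Proof}

\section{Impurities}\label{s:4}

To prove Theorem \ref{t:1}, we solve \eqref{e:nf} on the whole line. Fix $\gamma$ with
\[
2<\gamma<\gamma_*-1,
\]
which is possible since $\gamma_*>3$, and write $\nu_*=\nu(k_*)$.

\subsection{The fixed point equation}

Given $q=(q_\theta,q_k,q_+,q_-)\in X_\gamma$ and the parameters $\bar k=k_*+k_0$ and $\varphi_0$, define $Y=(\theta,k,z)$ by
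\begin{equation}\label{e:Y}
\begin{aligned}
\theta(x)&=\bar kx-\varphi_0+\frac12\int_\R\big(|x-y|\,q_k(y)+\sgn(x-y)\,q_\theta(y)\big)\,\rmd y,\\
k(x)&=\bar k+\frac12\int_\R\sgn(x-y)\,q_k(y)\,\rmd y,\\
z_\pm(x)&=\mp\int_0^\infty\rme^{-\nu_*s}q_\pm(x\pm s)\,\rmd s .
\end{aligned}
\end{equation}
Then $\theta'=k+q_\theta$, $k'=q_k$, and $z_\pm'=\pm\nu_*z_\pm+q_\pm$. Hence $Y$ solves \eqref{e:nf} precisely when
\begin{equation}\label{e:fp}
q=\cF(q;\varepsilon,k_0,\varphi_0):=\big(\nu(k)-\nu_*\big)\,(0,0,z_+,-z_-)+N(x,Y,\varepsilon),\qquad N:=h\,c .
\end{equation}
For $\beta\in\{\gamma,\gamma_*\}$, we have $\int\jx^{1-\beta}\rmd x<\infty$ and $\langle x\pm s\rangle^{-\beta}\leq C\langle s\rangle^\beta\jx^{-\beta}$. Therefore
\begin{equation}\label{e:lin}
|\theta-\bar kx+\varphi_0|\leq C\|q\|_\beta\jx,\qquad |k-\bar k|\leq C\|q\|_\beta,\qquad |z|\leq C\|q\|_\beta\jx^{-\beta}.
\end{equation}

\begin{Lemma}\label{l:F}
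For sufficiently small $r>0$, the map $\cF$ is $C^1$ from $\{\|q\|_\gamma<r,\ |\varepsilon|<r,\ |k_0|<r,\ \varphi_0\in\R\}$ into $X_\gamma$. On this set,
\begin{equation}\label{e:Fest}
\|D_q\cF\|_{X_\gamma\to X_\gamma}\leq\tfrac12,\qquad \|\cF\|_{\beta}\leq\tfrac12\|q\|_{\beta}+C_0|\varepsilon|\quad\text{for }\beta\in\{\gamma,\gamma_*\},
\end{equation}
with a constant $C_0>0$.
\end{Lemma}
\begin{Proof}
By \eqref{e:lin}, $|k-k_*|\leq Cr$ and $|z|\leq Cr\jx^{-\gamma}$, so $Y$ takes values in $\Omega$ if $r$ is small. Since $\zeta$ is linear in $z$, we have $|\cF(x)|\leq Cr|z(x)|+C|\varepsilon|\jx^{-\gamma_*}$. Together with \eqref{e:lin}, this gives the second estimate.

The map $(q,k_0,\varphi_0)\mapsto Y$ is affine. By \eqref{e:lin}, a variation of its arguments of norm one produces a variation $\tilde Y$ with
\[
|\tilde\theta|\leq C\jx,\qquad |\tilde k|\leq C,\qquad |\tilde z|\leq C\jx^{-\gamma}.
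\]
The first term in \eqref{e:fp} is thus the product of a smooth map into $X_0$ and a bounded linear map into $X_\gamma$. Both factors are of size $\rmO(r)$, so this term is smooth and its derivative has norm at most $Cr$.

For the second term, Hypothesis \ref{h:0} gives
\[
|\partial_\theta N|+|\partial_kN|\leq C\big(|z|^2+|\varepsilon|\jx^{-\gamma_*}\big),\qquad |\partial_zN|\leq C\big(|z|+|\varepsilon|\jx^{-\gamma_*}\big),
\]
and $|\partial_\varepsilon N|\leq C\jx^{-\gamma_*}$. Consequently,
\begin{equation}\label{e:spare}
\jx^\gamma|\partial_YN\cdot\tilde Y|\leq Cr\big(\jx^{1-\gamma}+\jx^{1+\gamma-\gamma_*}\big),\qquad \jx^\gamma|\partial_\varepsilon N|\leq C\jx^{\gamma-\gamma_*}.
\end{equation}
All exponents on the right are negative. The pointwise derivative of $N$ is therefore a bounded operator into $X_\gamma$, and its part in $q$ has norm at most $Cr$. This operator depends continuously on $(q,\varepsilon,k_0,\varphi_0)$ in norm. Indeed, \eqref{e:spare} makes the contribution of large $|x|$ uniformly small, while on a compact $x$-interval, $Y$ varies continuously in the supremum norm and $\partial_YN$, $\partial_\varepsilon N$ are uniformly continuous. Integrating along line segments shows that it is the Fr\'echet derivative. Finally, choose $r$ with $Cr\leq\frac12$.
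\end{Proof}

Fix such an $r$, and let $|\varepsilon|,|k_0|<\varepsilon_0:=\min\{r,r/(2C_0)\}$. The set $\{\|q\|_{\gamma_*}\leq2C_0|\varepsilon|\}$ is closed in $X_\gamma$ and lies in the ball $\|q\|_\gamma<r$. By \eqref{e:Fest}, $\cF$ maps this set into itself and is a contraction in the norm of $X_\gamma$. We obtain a fixed point with
\begin{equation}\label{e:q}
|q(x)|\leq2C_0|\varepsilon|\jx^{-\gamma_*}.
\end{equation}
It is the only fixed point in the ball $\|q\|_\gamma<r$, and $\mathrm{id}-D_q\cF$ is invertible. The implicit function theorem thus shows that $q\in X_\gamma$ is a $C^1$-function of $(\varepsilon,k_0,\varphi_0)\in(-\varepsilon_0,\varepsilon_0)^2\times\R$. By Proposition \ref{p:nf}, the first component $u$ of $U=\Phi(Y)$ is a stationary solution of \eqref{e:sh}.

\subsection{The far field}

Define the jumps by
\begin{equation}\label{e:jumps}
k_1=\frac12\int_\R q_k\,\rmd y,\qquad \varphi_1=\frac12\int_\R(y\,q_k-q_\theta)\,\rmd y .
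\end{equation}
These are bounded linear functionals of $q\in X_\gamma$, hence $C^1$ in the parameters. With $k^\pm=\bar k\pm k_1$ and $\theta^\pm=k^\pm x-\varphi_0\mp\varphi_1$, formula \eqref{e:Y} becomes
\begin{equation}\label{e:tail}
k(x)-k^\pm=\int_{\pm\infty}^xq_k\,\rmd y,\qquad \theta(x)-\theta^\pm(x)=\int_{\pm\infty}^x\big((x-y)\,q_k+q_\theta\big)\,\rmd y .
\end{equation}
By \eqref{e:lin} and \eqref{e:q}, it follows that $|Y-(\theta^\pm,k^\pm,0)|\leq C|\varepsilon|\jx^{2-\gamma_*}$ on $\pm x\geq-1$. Since $\Phi$ is Lipschitz on $\Omega$, the same bound holds for $U-P(\theta^\pm,k^\pm)$. By \eqref{e:ode}, it also holds for the $x$-derivative of this difference. Therefore
\[
w=\sum_\pm\chi_\pm\,\big(u-\up(\theta^\pm;k^\pm)\big)
\]
satisfies \eqref{e:form} and \eqref{e:w}.

\subsection{Expansions}

Let $Y^0=(\bar kx-\varphi_0,\bar k,0)$. By \eqref{e:lin} and \eqref{e:q}, $|Y-Y^0|\leq C|\varepsilon|\jx$ and $\zeta^2\leq C\varepsilon^2\jx^{-2\gamma_*}$. The first two components of \eqref{e:fp} and formula \eqref{e:c} then give
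\[
(q_\theta,q_k)=\frac{\varepsilon\,g(x,\up)}{d(\bar k)}\,\big(\partial_k\up,\,-\partial_\xi\up\big)+\rmO\big(\varepsilon^2\jx^{1-\gamma_*}\big),
\]
with $\up$ and its derivatives evaluated at $(\bar kx-\varphi_0;\bar k)$. Because $\gamma_*>3$, the error is integrable against $\jx$. Substituting into \eqref{e:jumps} yields \eqref{e:exp} and \eqref{e:M}, and \eqref{e:pre} was shown in Lemma \ref{l:d}. This completes the proof of Theorem \ref{t:1}.\hfill$\blacksquare$

\section{Discussion}\label{s:5}

Formula \eqref{e:tail} shows where two powers of decay are lost: the phase is obtained from $q_k$ by integrating twice. This loss does occur. Take $\varphi_0=0$, a small $\varepsilon\neq0$, and $g=\jx^{-\gamma_*}\partial_\xi\up(k_*x;k_*)$. Since $k_1=\rmO(\varepsilon)$, the intermediate value theorem gives $k_0$ with $k^+=k_*$. As $x\to+\infty$, we then have
\[
q_k=-\frac{\varepsilon}{d(k_*)}\,\jx^{-\gamma_*}\,\partial_\xi\up(k_*x;k_*)\,\partial_\xi\up(k_*x-\varphi_1;k_*)+\rmO(x^{2-2\gamma_*}).
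\]
The product of the two periodic factors has positive mean, because $\varphi_1$ is small. By \eqref{e:tail}, $\theta-\theta^+=Ax^{2-\gamma_*}(1+\mathrm o(1))$ for some $A\neq0$, whereas $k-k^+$ and $z$ are $\rmO(x^{1-\gamma_*})$. Hence
\[
w=Ax^{2-\gamma_*}\,\partial_\xi\up(\theta^+;k_*)+\mathrm o(x^{2-\gamma_*}).
\]
So the exponent in \eqref{e:w} cannot be improved, and $w\notin H^4_{\gamma_*-5/2}$.

From a dynamical point of view, the passage from $(k^-,\theta^-)$ to $(k^+,\theta^+)$ is a scattering problem on the cylinder of stripes. The integrals \eqref{e:M} are analogous to the Melnikov formulas for scattering maps of normally hyperbolic manifolds \cite{DLS}.

Our argument relies on a finite-dimensional phase space. It does not reproduce the general Fredholm theory of \cite[\S3]{JSW}, which covers lattice and nonlocal operators and is of interest in its own right. Nor does it apply to stripes in the plane or in space, for which we refer to \cite{SW}.

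\end{document}
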